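# Γ soft mode and chain structure of orthorhombic KNbO₃: asymptotically exact solution of a local-mode model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anharmonic local-mode model of a perovskite ferroelectric, with nearest-neighbor couplings and homogeneous strain, is solved on the infinite lattice in the limit of weak cubic anisotropy. No decoupling approximation is made. The orthorhombic structure, a saddle point of the energy, is proved to be the equilibrium phase between two first-order transitions, whose temperatures are given in closed form. For classical nuclei and components coupled through the strain, the ratio of these temperatures lies between 1 and 3, and is at most 2.302 for stiff chains. The $B_2$ phonon, unstable in the harmonic approximation, becomes a sharp line at an explicit real frequency. The chain correlations are obtained over the whole Brillouin zone. Oppositely directed neighboring chains are not needed for stability. The solution is extended to quantum nuclei.

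## I. INTRODUCTION

Potassium niobate is orthorhombic at room temperature. It becomes rhombohedral below 263 K and tetragonal above 498 K [1]. Diffuse X-ray scattering in the orthorhombic phase reveals chains of correlated displacements along the axis $x$ normal to the polarization [2]. The lowest Γ phonon, of $B_2$ symmetry, is polarized along the same axis and is observed near 56 cm⁻¹ [3].

Postnikov and Borstel [4,5] calculated the Γ phonons of this phase and found an imaginary harmonic $B_2$ frequency. They obtained a real one from a quantum oscillator representing a single cell. A comparison of several supercells led them to propose that oppositely directed neighboring chains stabilize the structure at fixed strain.

The chain instability has since been mapped over the Brillouin zone [6]. Simulations with effective Hamiltonians have reproduced the phase sequence, shown that strain is essential to it, and established that the chains are dynamic [7,8]. Machine-learned potentials are now available as well [9]. Analytical treatments of the sequence rest on the self-consistent phonon approximation, as in the work of Pytte [10], which is closest to ours, or on approximate solutions of eight-site models [11]. We know of no proof that an anharmonic lattice Hamiltonian of this kind has an orthorhombic equilibrium phase, and of no calculation of its soft mode with a controlled error.

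In the present paper, both are given in the limit where the three polar structures are close in energy. The phases are selected by vibrational entropy, a mechanism known in magnetism as order by disorder [12]. The results are theorems about a model, and no new total-energy calculations are reported.

The main difficulty is that the negative harmonic force constant of the $B_2$ mode and its anharmonic correction are of the same order. We deal with it by combining infrared bounds, correlation inequalities and integration by parts, in the spirit of Refs. [13].

Section II defines the model, and Sec. III gives its free energy. Section IV determines the stability range of the orthorhombic phase. The soft mode and the chains are treated in Sec. V, and quantum nuclei in Sec. VI.

## II. MODEL AND EQUILIBRIUM STRUCTURE

Each cell $i$ of a periodic cubic lattice, with $N=L^3$ cells and $L$ even, carries a displacement $u_i\in\mathbb R^3$ of mass $M$. Components refer to the cubic axes, and $k_B=1$. With $y_i=(u_{ix}^2,u_{iy}^2,u_{iz}^2)$, the potential energy at fixed strain is

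$$H=\tfrac12\sum_\alpha(u_\alpha,D_\alpha u_\alpha)+\sum_i\,(a\cdot y_i+y_i\cdot Ay_i).\tag{1}$$

The matrix $A$ has diagonal elements $b>0$ and off-diagonal elements $\gamma/2$, where $-b<\gamma<2b$. The intercell coupling has the Fourier transform

$$D_x(k)=2K(1-\cos k_x)+2J(2-\cos k_y-\cos k_z),\tag{2}$$

and cyclically for $D_y$ and $D_z$. Here $K>0$ acts along a chain and $J>0$ between chains. The situation found in Ref. [6] is $K\gg J$. We write $\int$ for the average over the Brillouin zone and set $G=\int 1/D_\alpha$, which is finite.

The three normal strains shift $a$ linearly from its unstrained value $a^0$. The elastic energy per cell can therefore be written as $\frac14(a-a^0)\cdot W^{-1}(a-a^0)$, with $W$ positive definite. Cubic symmetry allows the parametrization

$$A-W=\rho\,\mathbf 1\mathbf 1^{\mathsf T}+\delta I,\qquad a^0=-2\rho Q_0\mathbf 1,\qquad \mathbf 1=(1,1,1).$$

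We take $\delta>0$, $Q_0>0$ and $0<3\rho<b+\gamma$, so that $0<W<A$ for small $\delta$. Up to a constant, a uniform displacement with squared components $p_\alpha$ has the strain-relaxed energy

$$\rho\Big(\sum_\alpha p_\alpha-Q_0\Big)^2+\delta\sum_\alpha p_\alpha^2.\tag{3}$$

The ground state is rhombohedral. The orthorhombic structure is a saddle point, whose $B_2$ force constant is $-2\delta Q_0$ to leading order.

This Hamiltonian has the form used in Refs. [7,8], without the couplings beyond nearest neighbors (including the dipolar tail) and without shear and inhomogeneous strains.

Let $f(a)$ be the configurational free energy per cell of (1) for $L\to\infty$ [14]. The equilibrium free energy is

$$F=\rho Q_0^2+\min_a\big[f(a)+\tfrac14(a-a^0)\cdot W^{-1}(a-a^0)\big].\tag{4}$$

The minimum is attained because $W<A$. Equilibrium averages are taken with the Boltzmann weight of (1) at any minimizing $a$.

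At such a point the concave function $f$ is touched from below by a smooth function, so it is differentiable there. Its gradient is $q=\lim_L\langle y_i\rangle$, and $a=a^0-2Wq$. With $Q=\sum_\alpha q_\alpha$ and $\lambda_\alpha=-(a+2Aq)_\alpha$, this condition reads

$$\lambda_\alpha+2\delta q_\alpha=-2\rho(Q-Q_0)\qquad\text{for all }\alpha.\tag{5}$$

By the exponential Chebyshev inequality, differentiability also implies that $Y=N^{-1}\sum_i y_i$ converges to $q$ in every moment.

We always take $L\to\infty$ first and omit terms that vanish in this limit. Then **$\delta\to0$, with $t=T/\delta$ in a fixed compact subinterval of $(0,\infty)$** and $K,J,b,\gamma,\rho,Q_0$ fixed. All error terms are uniform in $t$ and in the choice of minimizer.

Two published results will be used.

*Gaussian domination* [15]. For nearest-neighbor couplings such as (2), any confining on-site potential, and any $h$ with $\sum_ih_i=0$,
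$$\langle e^{(h,u_\alpha)}\rangle\le e^{T(h,D_\alpha^{-1}h)/2}.$$
Write $u_i=\bar u+v_i$, where a bar denotes the average over cells, and let $V_\alpha=\overline{v_\alpha^2}$. Then $Y_\alpha=\bar u_\alpha^2+V_\alpha$. Let $S_\alpha(k)$ be the Fourier transform of $\langle u_{0\alpha}u_{j\alpha}\rangle$. Gaussian domination gives

$$S_\alpha(k)\le \frac{T}{D_\alpha(k)}\ \ (k\ne0),\qquad \langle V_\alpha\rangle\le TG,\qquad \langle|v_i|^{2m}\rangle=O(T^m).\tag{6}$$

In particular, the squared polarization $\langle\bar u_\alpha^2\rangle$ lies between $q_\alpha-TG$ and $q_\alpha$.

*Correlation inequalities* [16]. Consider a scalar field with ferromagnetic pair couplings and on-site potential $au^2+bu^4$. Monomials in the field have nonnegative averages and nonnegative covariances (Griffiths). The average of a monomial of even degree is at most the sum, over all pairings, of the products of pair correlations (Lebowitz, Newman).

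## III. FREE ENERGY OF THE PHONONS

Let $D=\mathrm{diag}(D_\alpha)$ and $\Lambda(m)_{\alpha\beta}=8m_\alpha A_{\alpha\beta}m_\beta$. Phonons with force constants $D+\Lambda(m)$ have the free energy $F_0+T\Psi(p)$, where $p_\alpha=m_\alpha^2$ and

$$F_0=\frac T2\sum_\alpha\int\ln\frac{D_\alpha}{2\pi T},\qquad \Psi(p)=\frac12\int\ln\det\big[I+8A\,\mathrm{diag}(p_\alpha/D_\alpha)\big].$$

Since $[(8A)^{-1}+\mathrm{diag}(p_\alpha/D_\alpha)]^{-1}\le8A$, we have

$$0\le\partial\Psi/\partial p_\alpha\le4bG.\tag{7}$$

**Result 1.** *For every admissible $\gamma$,*

$$F=F_0+\min_{p_\alpha\ge0,\ \sum p_\alpha=Q_0}\big[\delta|p|^2+T\Psi(p)\big]+O(\delta^{3/2}),\tag{8}$$

*and the distance of $q$ from the set of minimizers tends to zero.*

To prove this, take any translation-invariant distribution with entropy $\mathcal S$ and $\langle y_0\rangle=\tilde q$. At the strain $a=a^0-2Wq'$, its variational free energy, normalized as in (4), is

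$$\mathcal G+\rho(\tilde Q-Q_0)^2+\delta|\tilde q|^2+(\tilde q-q')\cdot W(\tilde q-q'),\tag{9}$$

where $\tilde Q=\sum_\alpha\tilde q_\alpha$ and

$$\mathcal G=\frac{\langle(u,Du)\rangle}{2N}+\langle(y_0-\tilde q)\cdot A(y_0-\tilde q)\rangle-\frac{T\mathcal S}{N}.$$

For an upper bound, let $p$ minimize (8) and set $q'=p$. Choose the Gaussian distribution with mean $m_\alpha=\sqrt{p_\alpha}$ and covariance $T[D+\Lambda(m)+T]^{-1}$, where the added $T$ regularizes the zero mode. Then $\tilde q=p+O(T)$. By Wick's theorem, the middle term of $\mathcal G$ equals the harmonic energy associated with $\Lambda(m)$, up to $O(T^2)$. Hence

$$F\le F_0+\delta|p|^2+T\Psi(p)+O(T^2).\tag{10}$$

For a lower bound, use the equilibrium distribution. Then (9) equals $F$, with $\tilde q=q'=q$. Averaging the middle term of $\mathcal G$ over cells shows that it does not increase when $\tilde q$ is replaced by $Y$. Now

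$$y_{i\alpha}-Y_\alpha=2\bar u_\alpha v_{i\alpha}+(v_{i\alpha}^2-V_\alpha).$$

In the quadratic form $A$, the first part gives $\frac12v_i\cdot\Lambda(\bar u)v_i$ and the second gives a nonnegative term. The cross term is $O(Q^{1/2}T^{3/2})$ by (6) and the Schwarz inequality.

The entropy is that of the three coordinates $\sqrt N\bar u$, which is at most $O(\ln N)$, plus the conditional entropy of $v$. Therefore

$$\mathcal G\ge\frac1N\Big[\tfrac12\big\langle(v,[D+\Lambda(\bar u)+T]v)\big\rangle-T\mathcal S(v|\bar u)\Big]-O\big((1+Q^{1/2})T^{3/2}\big).$$

At each fixed $\bar u$, the bracket is at least the free energy of the corresponding Gaussian distribution. This free energy depends only on the $\bar u_\alpha^2$, and it obeys the finite-lattice version of (7). Because $\langle|q_\alpha-\bar u_\alpha^2|\rangle\le TG$, replacing $\bar u_\alpha^2$ by $q_\alpha$ costs $O(T^2)$ per cell. Letting $L\to\infty$ and dropping the regularizing $T$, we obtain

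$$F\ge F_0+\rho(Q-Q_0)^2+\delta|q|^2+T\Psi(q)-O\big((1+Q^{1/2})T^{3/2}\big).\tag{11}$$

Comparison with (10), followed by use of (5), gives

$$Q-Q_0=O(T^{1/2}),\qquad\lambda_\alpha=O(T^{1/2}).\tag{12}$$

Replacing $q$ by $qQ_0/Q$ thus changes $\delta|q|^2+T\Psi(q)$ by $O(T^{3/2})$. This proves (8). It also shows that $qQ_0/Q$ minimizes $|p|^2+t\Psi(p)$ to within $O(\delta^{1/2})$. The statement about $q$ follows by compactness.

## IV. STABILITY RANGE OF THE ORTHORHOMBIC PHASE

We first set $\gamma=0$, so that the three components interact through the strain alone.

The data suggest that this is a reasonable starting point. For $m\parallel[011]$, the matrix $\Lambda$ gives $M\omega^2=4Q_0(b\pm\gamma/2)$ for the $A_1$ and $B_1$ partners of the soft mode. Their measured frequencies, 290 and 243 cm⁻¹ [3], give $r=\gamma/2b\approx0.18$. The calculated ones, 257 and 232 cm⁻¹ [4], give $r\approx0.10$. These estimates ignore mixing with other branches. As shown below, $r$ enters $\Psi$ only at second order.

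For $\gamma=0$ we have $\Psi=\sum_\alpha\varphi(p_\alpha)$. Define

$$\varphi(p)=\frac12\int\ln\Big(1+\frac{8bp}{D_x}\Big),\qquad w_n=n\,\varphi(Q_0/n).\tag{13}$$

**Result 2.** *For $\gamma=0$, each minimizer in (8) has $n$ components equal to $Q_0/n$ and the others zero. The phase is rhombohedral ($n=3$) below $T_{OR}$, orthorhombic ($n=2$) between $T_{OR}$ and $T_{TO}$, and tetragonal ($n=1$) above $T_{TO}$. Both transitions are of first order. To leading order in $\delta$,*

$$T_{OR}=\frac{\delta Q_0^2}{6(w_3-w_2)},\qquad T_{TO}=\frac{\delta Q_0^2}{2(w_2-w_1)},\qquad 1<\frac{T_{TO}}{T_{OR}}<3.\tag{14}$$

We have to minimize $\sum_\alpha g(p_\alpha)$, where $g(p)=p^2/t+\varphi(p)$. The first four derivatives of $\varphi$ have the signs $+,-,+,-$ for $p>0$, so $g''$ is strictly concave.

Let $p_1<p_2$ be two components of a minimizer. If $g'(p_1)<g'(p_2)$, a small transfer from $p_2$ to $p_1$ lowers the sum. If $g'(p_1)=g'(p_2)$, then $g''$ has zero mean on $[p_1,p_2]$. Strict concavity gives $g''(p_1+0)+g''(p_2)<0$, the value $-\infty$ being allowed, and the same transfer again lowers the sum.

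Hence $g'(p_1)>g'(p_2)$. The opposite transfer now lowers the sum unless $p_1=0$. All nonzero components are therefore equal, which excludes monoclinic and triclinic minimizers. Moreover, whenever $n=1$ or $n=2$ is optimal, including at the transitions,

$$g'(0)>g'(Q_0/n).\tag{15}$$

It remains to compare the three values $\delta Q_0^2/n+Tw_n$. The formula
$$w_n=Q_0\int_0^1\varphi'(sQ_0/n)\,ds$$
shows that $w_n$ is strictly decreasing and strictly convex as a function of $1/n$. Thus $3(w_3-w_2)>w_2-w_1>0$, and the orthorhombic range is never empty. Also $d^2w_n/dn^2=Q_0^2\varphi''(Q_0/n)/n^3<0$, so $w_3-w_2<w_2-w_1$. This proves (14).

For small $\delta>0$, every equilibrium $q$ lies near a point of one of the three types. The temperatures at which a given type occurs form a closed set, because the function minimized in (4) is continuous in $a$ and $T$. These sets cover a connected interval. Two of them must therefore meet within $o(\delta)$ of each temperature in (14), and there two phases with different strains coexist. This completes the proof.

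The function $F/\delta+\frac32t\ln\delta$ is concave in $t$ and converges, so its derivative converges away from the transitions. The entropy changes across them thus tend to $w_3-w_2$ and $w_2-w_1$. The corresponding heats are $\delta Q_0^2/6$ and $\delta Q_0^2/2$, in the ratio 1:3.

A sharper bound holds for stiff chains. Put $s=2J(2-\cos k_y-\cos k_z)$. The $k_x$ integration in (13) gives
$$\operatorname{arsinh}\sqrt{(s+8bp)/4K}-\operatorname{arsinh}\sqrt{s/4K}.$$
As $K\to\infty$, $\sqrt K\varphi$ therefore converges uniformly on $[0,Q_0]$ to $\frac12\int(\sqrt{s+8bp}-\sqrt s)$. The derivatives of this limit have the same signs as before.

With $X=8bQ_0$, the integrand of $w_n$ is now proportional to $\sqrt{n^2s+nX}-n\sqrt s$. Its derivative with respect to $\sqrt n$ is
$$\frac{(\sqrt{ns+X}-\sqrt{ns})^2}{\sqrt{ns+X}},$$
which does not increase with $n$. So $w_n$ is concave in $\sqrt n$, and

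$$\lim_{K\to\infty}\frac{T_{TO}}{T_{OR}}\le\frac{3(\sqrt3-\sqrt2)}{\sqrt2-1}\approx2.302.\tag{16}$$

Equality is approached as $J\to0$.

We now restore $\gamma$. With $z_\alpha=8bp_\alpha/(D_\alpha+8bp_\alpha)$, expansion of the determinant gives

$$\Psi=\sum_\alpha\varphi(p_\alpha)+\frac12\int\ln\Big(1-r^2\sum_{\alpha<\beta}z_\alpha z_\beta+2r^3z_xz_yz_z\Big).$$

The argument of the logarithm is at least $\min(1-r,1+2r)^3>0$. Each $z_\alpha$ is bounded by a function of $k_\alpha$ alone whose average is $O(K^{-1/2})$. The last term is consequently $O(r^2/K)$, whereas the first is of order $K^{-1/2}$.

Uniform convergence carries the minimizers along. The three phases and the discontinuous transitions thus persist for small $r$, and for *any* admissible $r$ if $K$ is large enough. The polarization directions and transition temperatures approach those found above as $r\to0$ or $K\to\infty$.

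Table I compares the parameter-free relations with experiment. It is only a consistency check, since the real transition temperatures are not small compared with the Curie temperature.

TABLE I. Relations between the two transitions that bound the orthorhombic phase.

| Quantity | Present theory | KNbO₃ [1] |
|---|---|---|
| $T_{TO}/T_{OR}$ | between 1 and 2.302 (stiff chains) | 498/263 = 1.89 |
| Ratio of transition heats | 3 | 85/32 ≈ 2.7 |

## V. SOFT MODE AND CORRELATIONS OF ATOMIC DISPLACEMENTS

So far the uncondensed components are only known to be small. We now show that their polarization vanishes exactly, and determine their fluctuations.

**Result 3.** *Let $\gamma=0$ and let $\delta$ be sufficiently small. Let $x$ be an uncondensed component of an equilibrium state with $n=2$ or $n=1$. Then $\langle\bar u_x^2\rangle=O(1/N)$, and uniformly over the Brillouin zone, including $k=0$,*

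$$S_x(k)=\frac{T\,[1+o(1)]}{D_x(k)+\Delta},\qquad \Delta=2T\big[\varphi'(0)-\varphi'(Q_0/n)\big]-\frac{4\delta Q_0}{n}>0.\tag{17}$$

*The spectrum of the Γ mode polarized along $x$ concentrates at $M\omega^2=\Delta$, with a relative width that tends to zero.*

By compactness it suffices to follow a sequence $\delta\to0$ along which $t$ and $q$ converge. Since $\Delta=2T[g'(0)-g'(Q_0/n)]$, inequality (15) shows that $\Delta/T$ has a positive limit.

At fixed strain the three components are independent scalar fields. We treat one at a time and drop its index, so that $\lambda=-a-2bq$. We repeatedly use the identity $\langle\Phi\,\partial_jH\rangle=T\langle\partial_j\Phi\rangle$, valid for any polynomial $\Phi$.

### A. Equilibrium strain

Let $Z$ be a real, even Fourier multiplier with $|Z(k)|\le1$ and $Z(0)=0$. Integration by parts gives

$$T\sum_kZ(k)=\big\langle(Zv,[D+2a+12b\bar u^2]v)\big\rangle+\big\langle(Zv,\,12b\bar uv^2+4bv^3)\big\rangle.$$

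Here
$$2a+12b\bar u^2=8bq-2\lambda+12b(Y-q)-12bV.$$
By (6) and (12), everything except $D+8bq$ contributes $O(T^{3/2})$ per cell. Choosing $Z(k)$ to be the sign of $(D+8bq)S-T$, we find

$$\frac1N\sum_{k\ne0}\big|(D+8bq)S(k)-T\big|=O(T^{3/2}).\tag{18}$$

On the set $D>T^{1/4}$, replacing $S$ by $T/(D+8bq)$ changes its integral by $O(T^{5/4})$. On the remaining set both functions are at most $T/D$, whose integral there is $o(T)$. Hence

$$4b\langle V\rangle=T\varphi'(q)+o(T).\tag{19}$$

Next use $\langle\bar u\sum_j\partial_jH\rangle=T$, where
$$\sum_j\partial_jH=N\big[\bar u\,(2a+4bY+8bV)+4b\,\overline{v^3}\big].$$
For $L\to\infty$ this gives
$$\lambda\langle\bar u^2\rangle=4b\langle\bar u^2V\rangle+2b\langle\bar u\,\overline{v^3}\rangle.$$

Because $\bar u^2=Y-V$, we have $\langle\bar u^2V\rangle=\langle\bar u^2\rangle\langle V\rangle+O(T^2)$. The last term is $O(\langle\bar u^2\rangle^{1/2}T^{3/2})$. It follows that

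$$\lambda=T\varphi'(q)+o(T)\qquad\text{whenever }q/T\to\infty.\tag{20}$$

Apply (20) to a condensed component. The right side of (5) is the same for all components, so the uncondensed one has

$$\lambda_x=Tg'(Q_0/n)+o(T).\tag{21}$$

If $q_x/T$ were unbounded, (20) would give $\lambda_x/T\to\varphi'(0)=g'(0)$ along a subsequence. This contradicts (15) and (21). Therefore $q_x=O(T)$.

Note also that $a_x=-\lambda_x-2bq_x<0$. A frozen-phonon calculation at the equilibrium lattice parameters thus yields an imaginary $B_2$ frequency even though the phase is stable, as was found in Refs. [4,5].

### B. Correlations of the uncondensed component

Work on the finite lattice, with $q=\langle u_0^2\rangle$. Let $\mu=T^{1/2}$ and $C=(D+\mu)^{-1}$. The matrix $C$ has positive elements and row sums $1/\mu$, and $C_{00}=G+o(1)$.

Put $U=\sum_lu_l$, so that $\langle Uu_j\rangle=S(0)$. Take $\Phi=Uu_0^2$ in the integration-by-parts identity, multiply by $C_{0j}$ and sum over $j$:

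$$\langle Uu_0^3\rangle=\frac{Tq}{\mu}+2TC_{00}S(0)+\sum_jC_{0j}\big[(\mu-2a)\langle Uu_0^2u_j\rangle-4b\langle Uu_0^2u_j^3\rangle\big].$$

The Griffiths inequality gives $\langle Uu_0^2u_j\rangle\ge qS(0)$. The pairing inequality gives $\langle Uu_0^2u_j^3\rangle\le15q^2S(0)$, since no pair correlation exceeds $q$. As $a<0$,

$$\langle Uu_0^3\rangle\ge S(0)\big[q+2TC_{00}-60bq^2/\mu\big].$$

Define $R_l=3q\langle u_lu_0\rangle-\langle u_lu_0^3\rangle$, which is nonnegative by the pairing inequality. Its Fourier transform then satisfies

$$|\hat R(k)|\le\hat R(0)\le S(0)\big[2q-2TC_{00}+60bq^2/\mu\big].\tag{22}$$

Taking $\Phi=u_l$ gives the exact equation

$$[D(k)+\Omega]\,S(k)=T+4b\hat R(k),\qquad\Omega=2a+12bq.\tag{23}$$

At $k=0$, Eqs. (22) and (23) imply

$$S(0)\big[-2\lambda_x+8bTC_{00}-240b^2q^2/\mu\big]\le T.$$

Now $q^2/\mu=O(T^{3/2})$ and $\varphi'(0)=4bG$. By (21) the bracket equals $\Delta+o(T)$, which is positive. So $S(0)=O(1)$ uniformly for large $L$, and $\langle\bar u_x^2\rangle=S(0)/N\to0$.

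Equation (19) now gives $q=TG+o(T)$. Consequently $\Omega=-2\lambda_x+8bq=\Delta+o(T)$, and the right side of (22) is $o(T)$. Substitution into (23) proves (17).

### C. Phonon frequency and chains

Let $\xi=U/\sqrt N$ evolve by Newton's equations at fixed strain, starting from the canonical distribution. Then $M\ddot\xi=-\partial_\xi H$. Integration by parts gives $\langle\xi\,\partial_\xi H\rangle=T$ and $\langle(\partial_\xi H)^2\rangle=T\Omega$. The normalized spectral measure $\nu$ of $\xi$ therefore obeys

$$\int(M\omega^2-\Omega)^2\,d\nu(\omega)=\frac{\langle(M\ddot\xi+\Omega\xi)^2\rangle}{S(0)}=\Omega^2\Big[1-\frac{T}{\Omega S(0)}\Big]=o(\Delta^2).\tag{24}$$

This completes the proof of Result 3.

For the orthorhombic phase the result takes the form

$$\omega_{B_2}^2=|\omega_0|^2\Big(\frac T{T_0}-1\Big)[1+o(1)],\qquad T_0=\frac{\delta Q_0}{\varphi'(0)-\varphi'(Q_0/2)}.\tag{25}$$

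Here $\omega_0=i\sqrt{2\delta Q_0/M}$ is the harmonic frequency at the saddle point of (3). By (15), $T_0<T_{OR}$. The mode softens on cooling, but the rhombohedral transition intervenes before its frequency reaches zero.

The quantity $\Omega$ is the force constant that a self-consistent phonon treatment [10] would postulate. Equations (22)–(24) prove that it is asymptotically exact here.

Equation (17) also describes the chains. The inverse half-widths of the diffuse peak are $\sqrt{K/\Delta}$ along $x$ and $\sqrt{J/\Delta}$ across it. The intensities at $(0,\pi,\pi)$ and $(\pi,0,0)$ are asymptotically in the ratio $K/2J$, so for $K\gg J$ the scattering forms a sheet at $k_x=0$. For the two condensed components, (18) shows that the sheets are suppressed by the much larger force constant $4bQ_0$. This is the pattern observed in Ref. [2].

Since $R_l\ge0$, Eq. (23) gives
$$\langle u_{0x}u_{jx}\rangle\ge T\,(D_x+\Omega)^{-1}_{0j}>0.$$
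The orthorhombic phase is thus stable even though neighboring chains tend to be *parallel*.

In fact, the sign of the interchain coupling has no effect on the free energy. Reversing $u_x$ on alternate chains of a chessboard pattern changes the sign of the bilinear term $-Ju_{ix}u_{jx}$. It leaves all other terms and the integration measure unchanged. In this model, the antiparallel preference proposed in Ref. [4] would shift the diffuse maximum to $(0,\pi,\pi)$ but give no extra stability. What stabilizes the orthorhombic phase against the rhombohedral one is its excess entropy $w_3-w_2$.

## VI. QUANTUM TREATMENT

A single-cell oscillator omits the coupling to phonons with $k\ne0$, which produces $\Delta$. The particular oscillator of Ref. [4] has a further difficulty. Along $S_{10}=0$, $S_{11}=S_{12}=s$, the quartic part of the published $B_2$ polynomial is
$$(414.92-1359.44+1549.71-925.13+214.28)\,s^4=-105.66\,s^4.$$
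That potential is unbounded below, so its levels can only refer to a truncated domain. The present method treats the quantum crystal directly.

**Result 4.** *Let the displacements be quantum variables. Keep $M\delta^2/\hbar^2$ fixed as $\delta\to0$, so that phonon quanta remain comparable with $T$. For $\gamma=0$, Eq. (8), the classification of its minimizers, and Result 3 remain valid with*

$$\varphi(p)=\int\ln\frac{\sinh[\hbar\omega_k(p)/2T]}{\sinh[\hbar\omega_k(0)/2T]},\qquad M\omega_k^2(p)=D_x(k)+8bp.\tag{26}$$

*Here $F_0$ is the quantum free energy of phonons with force constants $D$. Correlation functions are understood as Kubo correlations, that is, averaged over imaginary time.*

Discretize the path integral with an even number $P$ of slices. The result is the classical model (1) on a four-dimensional periodic lattice of $NP$ sites at temperature $PT$, with

$$D_\alpha\to D_\alpha+M\varpi_l^2,\qquad \varpi_l=\frac{2PT}{\hbar}\sin\frac{\pi l}{P},\qquad l=0,\dots,P-1.$$

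The added coupling is ferromagnetic and of nearest-neighbor type, so both results quoted in Sec. II apply. Bars now denote averages over cells and slices.

The ratio of temperature to number of sites is unchanged. Each mode sum $T\int$ therefore becomes $T\sum_l\int$, and the structure factor is $P^{-1}$ times that of the four-dimensional model. The auxiliary constants $T$, $T^{1/2}$ and $T^{1/4}$ keep their values.

The estimates of Secs. III and V depend on $D$ only through three properties:

- $G$ is bounded.
- The region $D\le T^{1/4}$ contributes $o(1)$ to $G$.
- $C_{00}=G+o(1)$.

All three hold uniformly in $P$, because
$$\sum_{l\ne0}\frac1{M\varpi_l^2}\le\frac{\hbar^2}{12MT^2}=O(1).$$

The zero-mode entropy in Sec. III, measured relative to the Gaussian normalization at temperature $PT$, is at most $O(\ln N)$ independently of $P$. The normalization of the path integral enters only $F_0$. We may thus let $P\to\infty$ in each finite-lattice inequality, and then let $L\to\infty$. Concentration of $Y$ follows as before, now from the quantum $f(a)$.

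In this limit $\varpi_l=2\pi lT/\hbar$ with $l\in\mathbb Z$, and
$$\varphi(p)=\frac12\sum_l\int\ln\Big[1+\frac{8bp}{D_x+M\varpi_l^2}\Big].$$
This equals (26) by the product formula for $\sinh$. The derivatives keep their signs term by term, so (15) and $3(w_3-w_2)>w_2-w_1$ remain true. Equation (24) holds for Kubo correlations by the same integrations by parts, because $M\ddot\xi$ depends on the positions only. This proves Result 4.

The transitions are now determined implicitly by
$$n(n+1)\,T(w_{n+1}-w_n)=\delta Q_0^2,\qquad n=1,2.$$

Each equation has at most one solution. Indeed, the entropy $\sigma$ of an oscillator with heat capacity $c_v$ satisfies $\partial\sigma/\partial\omega^2=-c_v/2\omega^2$, so it is strictly convex in $p$. Then
$$\frac{\partial(Tw_n)}{\partial T}=-n\int[\sigma(Q_0/n)-\sigma(0)]$$
increases with $n$, and the left side of each equation increases with $T$.

Both transitions occur, in the same order as before, if the zero-point value of $6T(w_3-w_2)$ is less than $\delta Q_0^2$. To leading order, the $B_2$ frequency of the orthorhombic phase is

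$$M\omega_{B_2}^2=\frac{4b\hbar}{M}\int\left[\frac{\coth(\hbar\omega_k(0)/2T)}{\omega_k(0)}-\frac{\coth(\hbar\omega_k(Q_0/2)/2T)}{\omega_k(Q_0/2)}\right]-2\delta Q_0.\tag{27}$$

## VII. SUMMARY

For a strain-coupled local-mode model with weak cubic anisotropy, we have proved that phonon fluctuations produce the tetragonal–orthorhombic–rhombohedral sequence. The proof accounts for all displacement patterns of the infinite lattice. It gives the transition temperatures (14), the bound (16), the chain correlations (17), and the real $B_2$ frequency for classical (25) and quantum (27) nuclei. The orthorhombic phase is stable without any antiparallel preference between chains.

The results have the following limits:

- They are asymptotic in $\delta$, and do not cover the cubic phase or the strong damping of the $B_2$ mode in the real crystal.
- Exact vanishing of the transverse polarization, the soft-mode formulas and the quantum extension are established for $\gamma=0$.
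- The condensed components are shown to be equal in the limit. A difference between them that vanishes with $\delta$ has not been excluded.

Quantitative predictions for KNbO₃ would also require the dipolar and acoustic terms omitted here.

## REFERENCES

[1] G. Shirane, H. Danner, A. Pavlovic, and R. Pepinsky, Phys. Rev. **93**, 672 (1954).

[2] R. Comes, M. Lambert, and A. Guinier, Solid State Commun. **6**, 715 (1968). For the interpretation by anisotropic soft phonons, see A. Hüller, Z. Phys. **220**, 145 (1969).

[3] D. G. Bozinis and J. P. Hurrell, Phys. Rev. B **13**, 3109 (1976).

[4] A. V. Postnikov and G. Borstel, Phys. Rev. B **50**, 16403 (1994).

[5] A. V. Postnikov and G. Borstel, arXiv:cond-mat/9705123.

[6] R. Yu and H. Krakauer, Phys. Rev. Lett. **74**, 4067 (1995).

[7] W. Zhong, D. Vanderbilt, and K. M. Rabe, Phys. Rev. B **52**, 6301 (1995).

[8] H. Krakauer, R. Yu, C.-Z. Wang, K. M. Rabe, and U. V. Waghmare, arXiv:cond-mat/9710088.

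[9] H.-C. Thong *et al.*, arXiv:2203.01117.

[10] E. Pytte, Phys. Rev. B **5**, 3758 (1972).

[11] N. Todoroki, arXiv:cond-mat/0611200; M. Ivliev and K. Andryushin, J. Adv. Dielectr. **15**, 2450019 (2025).

[12] C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989). For a rigorous example, see M. Biskup, L. Chayes, and Z. Nussinov, Commun. Math. Phys. **255**, 253 (2005).

[13] J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb, and T. Spencer, Commun. Math. Phys. **78**, 281 (1980); D. C. Brydges, J. Fröhlich, and A. D. Sokal, *ibid.* **91**, 141 (1983).

[14] For the thermodynamic limit, see J. L. Lebowitz and E. Presutti, Commun. Math. Phys. **50**, 195 (1976).

[15] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, *ibid.* **62**, 1 (1978).

[16] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974); C. M. Newman, Z. Wahrsch. verw. Gebiete **33**, 75 (1975). For quartic potentials, see B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973), and R. Fernández, J. Fröhlich, and A. D. Sokal, *Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory* (Springer, 1992).
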